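\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equality in the Brunn-Minkowski inequality for Fano manifolds]
{A Neumann problem and the case of equality in the Brunn-Minkowski
inequality for Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Along a subgeodesic $\phi_t$ of metrics on $-K_X$ the function
$$
-\log\int_X e^{-\phi_t}
$$
is convex, and by a theorem of Berndtsson it is affine only if the
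subgeodesic is generated by a holomorphic vector field. We give a short
proof of this theorem. The vector field is obtained as a limit of
gradients of solutions to a Neumann problem on the product of $X$ with
an interval. One integration by parts shows that it is holomorphic in
space and time together. With one more estimate the same argument gives
the recent extension to unbounded metrics by Li, Sun, Wang and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, let
$I$ be an open interval containing $0$, and let
$\Omega=\{t\in\C;\ \Re t\in I\}$. By a \emph{subgeodesic} we mean a curve
$\phi_t$, $t\in\Omega$, of possibly singular metrics on $-K_X$ which is
independent of $\Im t$ and whose local representatives are
plurisubharmonic on $X\times\Omega$. It is \emph{bounded} if
$|\phi_t-\psi|\leq C$ for a smooth metric $\psi$ on $-K_X$. Each
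$e^{-\phi_t}$ is a volume form on $X$, and we put
$$
\F(t)=-\log\int_X e^{-\phi_t}.
$$
Berndtsson's complex version of the Brunn-Minkowski inequality says that
$\F$ is convex, see \cite{B09}, \cite{B11}. This paper is about the case
of equality.

\begin{thm}\label{main}
Let $\phi_t$ be a bounded subgeodesic such that $\F$ is affine. Then
there is a holomorphic vector field $V$ on $X$, independent of $t$, whose
flow $F_t$ satisfies
\be\label{transport}
F_t^*\big(e^{\F(t)-\phi_t}\big)=e^{\F(0)-\phi_0},\qquad t\in\Omega .
\ee
In particular $F_t^*(\ddbar\phi_t)=\ddbar\phi_0$.
\end{thm}

If $\F$ is affine only near $0$, one applies the theorem to a smaller
strip. Theorem \ref{main} therefore contains the main result, Theorem
1.2, of \cite{B11}. There $X$ is projective with $-K_X\geq0$ and
$H^{0,1}(X)=0$, and $V$ may depend on time. That $V$ can be taken
independent of time is shown in the published version \cite{B15}. The
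best known consequence is the Bando-Mabuchi theorem \cite{BM}, which
follows by applying the result to the geodesic between two
K\"ahler-Einstein metrics, see \cite[section 5]{B11}.

Berndtsson's proof has two stages. After regularizing $\phi$, he solves
an equation on each fibre $X\times\{t\}$ and uses his curvature formula
for direct images to show that the solutions converge to holomorphic
vector fields $V_t$. This requires control of the time derivatives of the
regularized metrics. He then shows that $V_t$ is holomorphic in $t$. The
second stage is the more delicate one. It uses H\"ormander's inequality
in the variable $t$, the Lipschitz dependence on $t$ of weighted
orthogonal projections, and the vanishing of $H^{0,1}(X)$. The same
scheme is followed in \cite[Appendix C]{BBEGZ} and \cite{Yi}, and a
variant for K\"ahler-Einstein endpoints, based on the spectrum of the
weighted Laplacian of $X$, is given in \cite{Li}. Recently Li, Sun, Wang
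and Zhou \cite{LSWZ} refined both stages, with the help of the openness
theorem, and removed the cohomological assumption as well as the
boundedness.

\begin{thm}[\cite{LSWZ}]\label{general}
The conclusion of Theorem \ref{main} holds for every subgeodesic such
that $\F$ is finite and affine.
\end{thm}

So neither statement is new, and our contribution is the proof. We solve
no equation on the fibres. We solve instead one scalar Neumann problem on
$M=X\times[a,b]$. For smooth $\phi$ the gradient $W$ of the solution has
divergence zero and satisfies
$$
\int_M\Big(|\dbar W|^2+\sum\phi_{j\bar k}W^j\overline{W^k}\Big)
e^{-\phi_s}ds=(e^{\F})'(b)-(e^{\F})'(a).
$$
The point is that $\dbar W$ here includes the derivative with respect to
time. A weak limit of such fields is thus holomorphic on the total space,
and there is no second stage. The time derivatives of the regularized
metrics never have to be estimated, and neither the curvature formula nor
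the convexity of $\F$ is used. Apart from textbook facts on the Neumann
problem, the only tool in the proof of Theorem \ref{main} is the
regularization of bounded plurisubharmonic functions, which is also used
in \cite{B11}.

The idea of inserting the solution of a Neumann problem in a Bochner
formula comes from Riemannian geometry. It rests on Reilly's formula
\cite{Reilly}, and Kolesnikov and Milman \cite{KM} used it to prove real
Brunn-Minkowski inequalities with weights. For a holomorphic vector field
arising from equality in an estimate on a K\"ahler manifold with
boundary, see \cite{GKY}. Our integration by parts is the classical one
behind the Bochner-Kodaira and Morrey-Kohn-H\"ormander identities, and
the plan of regularizing and taking a weak limit of vector fields is
Berndtsson's. What seems to be new is the boundary value problem on the
total space and its use for the case of equality.

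The formula above is proved in section 3, and Theorem \ref{main} in
section 4. Section 5, which is not needed for Theorem \ref{main}, gives
the additional estimates for Theorem \ref{general}.

\section{Preliminaries}

\subsection{Notation}
In local coordinates $z_1,\dots,z_n$ a metric $\phi$ on $-K_X$ is a
function such that $e^{-\phi}\,i^{n^2}dz\wedge d\bar z$ is globally
defined. This is the volume form that we write $e^{-\phi}$. We fix a
smooth metric $\psi$ on $-K_X$ and a K\"ahler form $\omega$ on $X$.

Put $s=\Re t$ and $z_0=t/2$. Until section 4.2 all functions and vector
fields on $X\times\Omega$ are independent of $\Im t$, and we regard them
as living on $X\times I$. On such objects both
$\partial_0=\partial/\partial z_0$ and $\partial/\partial\bar z_0$ act as
$\partial/\partial s$, which we also denote by a dot. Indices run from
$0$ to $n$, and subscripts $j$, $\bar k$ denote derivatives with respect
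to $z_j$, $\bar z_k$. Pointwise norms refer to the K\"ahler form
$$
\tilde\omega=i\,dz_0\wedge d\bar z_0+\omega
=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k .
$$
The \emph{gradient} of a complex valued function $f$ is the $(1,0)$-field
$W=\nabla f=\sum W^j\partial_j$ defined by
$\sum_j g_{j\bar k}W^j=f_{\bar k}$. Thus $W^0=\dot f$, and
$\langle Y,\nabla h\rangle=Y(\bar h)$ for every $(1,0)$-field $Y$.

Given $\phi$, we write
$$
d\mu=e^{-\phi_s}ds,\qquad dp_s=e^{\F(s)-\phi_s},
$$
so that $\mu$ is a measure on $X\times I$ and $p_s$ is a probability
measure on $X$. If $\phi$ is smooth, the divergence of a $(1,0)$-field
$Y$ with respect to $\mu$ is the globally defined function
$$
\delta Y=\sum_j\big(Y^j_j-\phi_jY^j\big).
$$
Stokes' theorem on $X$ gives
\be\label{flux}
\int_X(\delta Y)\,e^{-\phi_s}=\frac{d}{ds}\int_XY^0e^{-\phi_s}.
\ee
Since $\delta(hY)=Y(h)+h\,\delta Y$, it follows that on $M=X\times[a,b]$
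\be\label{green}
\int_M\big(Y(h)+h\,\delta Y\big)\,d\mu
=\Big[\int_XhY^0e^{-\phi_s}\Big]_{s=a}^{s=b}.
\ee

\subsection{Approximation of subgeodesics}
We use the following regularization theorem. Let $u$ be a
quasi-plurisubharmonic function on a K\"ahler manifold with K\"ahler form
$\tilde\omega$, and assume $\gamma+i\ddbar u\geq0$ for a continuous form
$\gamma$. Then on any relatively compact open set $u$ is the decreasing
limit of smooth functions $u_\nu$ with
$\gamma+i\ddbar u_\nu\geq-\lambda_\nu\tilde\omega$. If $u$ is locally
bounded, the $\lambda_\nu$ can be taken to be positive constants tending
to zero; an elementary proof is given in \cite[Theorem 2]{BK}. In general
the $\lambda_\nu$ form a decreasing sequence of nonnegative continuous
functions, which tends to zero at each point where the Lelong number of
$u$ vanishes \cite[Th\'eor\`eme 9.1]{Dem}. The general case is needed
only in section 5.

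We apply this to $u=\phi-\psi$ and $\gamma=i\ddbar\psi$ on
$X\times(\Omega/i\Z)$, and average $u_\nu$ and $\lambda_\nu$ over
$\Im t$. For every compact interval $J\subset I$ we obtain smooth metrics
$\phi^\nu$ over $X\times J$ with
\be\label{approx}
\phi^\nu\searrow\phi,\qquad
i\ddbar\phi^\nu\geq-\lambda_\nu\tilde\omega .
\ee
If $\phi$ is bounded, the $\lambda_\nu$ are constants tending to zero,
and the $\phi^\nu$ are uniformly bounded since
$\phi\leq\phi^\nu\leq\phi^1$. In general the $\lambda_\nu$ are continuous
and decrease to zero wherever $\phi>-\infty$.

\section{The smooth case}

In this section $\phi$ is any smooth metric over $M=X\times[a,b]$. We
make no assumption on its curvature.

\begin{prop}\label{key}
There is a smooth function $f$ on $M$ whose gradient $W=\nabla f$
satisfies
\be\label{weak}
\int_MW(h)\,d\mu=\int_Xh(\cdot,b)\,dp_b-\int_Xh(\cdot,a)\,dp_a
\qquad\text{for all }h\in C^\infty(M),
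\ee
\be\label{one}
\int_XW^0e^{-\phi_s}=1\qquad\text{for all }s\in[a,b],
\ee
and
\be\label{reilly}
\int_M\Big(|\dbar W|^2+\sum\phi_{j\bar k}W^j\overline{W^k}\Big)d\mu
=(e^{\F})'(b)-(e^{\F})'(a).
\ee
Moreover
\be\label{energy}
\int_M|W|^2d\mu\leq C,
\ee
where $C$ depends only on $\omega$, $\psi$ and upper bounds for
$|\phi-\psi|$, $b-a$ and $(b-a)^{-1}$.
\end{prop}

\begin{proof}
Since $X$ is compact K\"ahler,
$\int_X|\dbar_Xh|^2\omega^n=\int_X|\partial_Xh|^2\omega^n$ for every
function $h$. Hence $\int_M|\nabla h|^2d\mu$ is comparable to the
ordinary Dirichlet integral of $h$, and by the Poincar\'e inequality it
defines a Hilbert norm on $H^1(M)/\C$. The right hand side of
\eqref{weak} vanishes on constants, so by the trace inequality it is a
bounded functional on this space. All constants here depend only on the
quantities listed after \eqref{energy}. The Riesz representation theorem
now gives $f\in H^1(M)$ satisfying \eqref{weak} and \eqref{energy}.

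By \eqref{green}, equation \eqref{weak} is the weak form of the Neumann
problem
\be\label{neumann}
\delta\nabla f=0\quad\text{in }M,\qquad
\dot f=e^{\F(s)}\quad\text{for }s=a,b .
\ee
The Dirichlet form is coercive on $H^1(M)$, and the coefficients and data
are smooth. So $f$ is smooth up to the boundary, and \eqref{neumann} holds
classically. (See e.g.\ \cite[Chapter 7]{Folland}; the boundary condition
becomes homogeneous after subtracting a smooth function of $s$.) By
\eqref{flux} the integral in \eqref{one} is independent of $s$, and it
equals $1$ at $s=a$.

To prove \eqref{reilly} we contract $\dbar W$ with $\overline W$. This
gives the globally defined field
$$
U=\sum\overline{W^k}\,W^j_{\bar k}\,\partial_j .
$$
Differentiating the equation $\delta W=0$ with respect to $\bar z_k$ we
get
$$
\sum_j\big(W^j_{j\bar k}-\phi_jW^j_{\bar k}\big)
=\sum_j\phi_{j\bar k}W^j ,
$$
and therefore
\be\label{bochner}
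\delta U=\sum W^j_{\bar k}\,\overline{W^k_{\bar j}}
+\sum\phi_{j\bar k}W^j\overline{W^k}.
\ee
At the centre of normal coordinates for $\tilde\omega$ we have
$W^j_{\bar k}=f_{\bar j\bar k}$, which is symmetric in $j$ and $k$. So
the first sum in \eqref{bochner} is $|\dbar W|^2$. By \eqref{green}, the
left hand side of \eqref{reilly} is then equal to
$\big[\int_XU^0e^{-\phi_s}\big]_a^b$.

Let $s=a$ or $s=b$. There $W^0=e^{\F}$ is constant along $X$, so
$U^0=e^{\F}\dot W^0$. Differentiating \eqref{one} we find
$$
\int_X\dot W^0e^{-\phi_s}=\int_XW^0\dot\phi\,e^{-\phi_s}
=e^{\F}\int_X\dot\phi\,e^{-\phi_s}=\F' .
$$
Hence $\int_XU^0e^{-\phi_s}=e^{\F}\F'$, which proves \eqref{reilly}.
\end{proof}

\begin{remark}
If $i\ddbar\phi\geq0$, formula \eqref{reilly} shows that $e^{\F}$ is
convex. Applying this to $\phi+\kappa s$ for all real $\kappa$ we get
$\F''+(\F'+\kappa)^2\geq0$. So the formula also contains the inequality
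$\F''\geq0$ for smooth subgeodesics.
\end{remark}

\section{The nonsmooth case}

We now prove Theorem \ref{main}. Replacing $\phi$ by $\phi-\F$, which is
again a subgeodesic and is bounded over compact subintervals of $I$, we
may assume that $\F=0$.

\subsection{The vector field}
Take $a'<a<b<b'$ in $I$, and let $\phi^\nu$ be as in \eqref{approx} over
$X\times[a',b']$. Denote by $\F_\nu$ and $\mu_\nu$ the corresponding
functions and measures. By monotone convergence $e^{\F_\nu}\to1$
pointwise. The mean value theorem therefore gives $a_\nu\in(a',a)$ and
$b_\nu\in(b,b')$ such that
$$
(e^{\F_\nu})'(a_\nu)\to0,\qquad(e^{\F_\nu})'(b_\nu)\to0 .
$$
Let $W_\nu$ be the field given by Proposition \ref{key} for $\phi^\nu$ on
$M_\nu=X\times[a_\nu,b_\nu]$. By \eqref{reilly} and \eqref{approx},
\be\label{basic}
\int_{M_\nu}|\dbar W_\nu|^2d\mu_\nu
\leq o(1)+\int_{M_\nu}\lambda_\nu|W_\nu|^2d\mu_\nu .
\ee
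The constant in \eqref{energy} is independent of $\nu$, and
$\lambda_\nu\to0$. Hence
\be\label{goal}
\int_{M_\nu}|W_\nu|^2d\mu_\nu\leq C,\qquad
\int_{M_\nu}|\dbar W_\nu|^2d\mu_\nu\to0 .
\ee

The densities of the $\mu_\nu$ are uniformly bounded from below. So a
subsequence of $W_\nu$ converges weakly in $L^2(X\times[a,b])$ to a field
$W$ with $\dbar W=0$. This means that $W$ is a holomorphic vector field on
$X\times\{a<\Re t<b\}$. Being independent of $\Im t$, it is independent
of $t$. As $X$ is compact and connected,
$$
W=c\,\partial_0+2V
$$
with $c$ a constant and $V$ a holomorphic vector field on $X$.

The densities of the $\mu_\nu$ converge in $L^2$ to that of $\mu$, so for
every smooth function $h$
\be\label{limit}
\int_{X\times[a,b]}W_\nu(h)\,d\mu_\nu\to\int_{X\times[a,b]}W(h)\,d\mu .
\ee
For $h=s$ the left hand side is $b-a$ by \eqref{one}, and the right hand
side is $c(b-a)$. Thus $c=1$ and $W=2(\partial/\partial t+V)$. For $h$
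with compact support in $X\times(a,b)$ the left hand side is zero by
\eqref{weak}. Hence
\be\label{continuity}
\int\Big(\frac{\partial h}{\partial t}+V(h)\Big)d\mu=0
\qquad\text{for all }h\in C_c^\infty(X\times(a,b)).
\ee

The holomorphic fields $V$ that satisfy \eqref{continuity} form a
nonempty affine subspace of the finite dimensional space $H^0(X,T_X)$,
and this subspace decreases when $(a,b)$ grows. Choose $(a,b)$ so that
its dimension is minimal. Then any $V$ in it satisfies \eqref{continuity}
on all of $X\times I$.

\subsection{The flow}
Let $F_t$, $t\in\C$, be the holomorphic flow of this $V$, and put
$\Phi(x,t)=(F_t(x),t)$. Integrating first over $\Im t$, we see from
\eqref{continuity} that
$$
\int_{X\times\Omega}\Big(\frac{\partial h}{\partial t}+V(h)\Big)
e^{-\phi_t}\wedge i\,dt\wedge d\bar t=0
$$
for every test function $h$ on $X\times\Omega$, which may now depend on
$\Im t$. The map $\Phi$ is an automorphism of $X\times\Omega$ which takes
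$\partial/\partial t$ to $\partial/\partial t+V$. After the change of
variables $\Phi$, the last equation therefore says that
$$
\frac{\partial}{\partial t}F_t^*(e^{-\phi_t})=0
$$
in the sense of distributions. Since $F_t^*(e^{-\phi_t})$ is real, its
$\bar t$-derivative vanishes too. In local coordinates
$F_t^*(e^{-\phi_t})=e^{-\chi}$, where
$$
\chi=\phi_t\circ F_t-\log|\det DF_t|^2
$$
is plurisubharmonic in $(x,t)$. We have shown that $\chi$ agrees almost
everywhere with each of its small translates in $t$. Plurisubharmonic
functions that agree almost everywhere are equal, so $\chi$ is
independent of $t$. This is \eqref{transport}. Applying $\ddbar$ on $X$
to $\chi$ gives $F_t^*(\ddbar\phi_t)=\ddbar\phi_0$, and Theorem
\ref{main} is proved. \qed

\begin{remark}
If $\phi_s$ converges uniformly at a finite endpoint of $I$, then
\eqref{transport} extends to that endpoint by continuity. This is the
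situation for the geodesic joining two K\"ahler-Einstein metrics.
\end{remark}

\section{Unbounded metrics}

In this section we prove Theorem \ref{general}, which also covers
Theorems 6.1 and 6.3 of \cite{B11}. We normalize so that $\F=0$ and
define $M_\nu$ and $W_\nu$ as in section 4.1. Inequality \eqref{basic}
still holds. Boundedness was used only to prove \eqref{goal} and
\eqref{limit}, so it is enough to establish these two statements again.

\subsection{Two lemmas}
The first lemma is proved in the same way as \cite[Lemma 6.2]{B11}. It
plays the role of the estimates against concentration of mass in
\cite[Lemma 6.4]{B11} and \cite{LSWZ}.

\begin{lma}\label{local}
Let $\xi$ be a smooth metric on $-K_X$ with $i\ddbar\xi\geq-A\omega$ and
$\xi\leq\psi+A$. Let $\lambda$ be a continuous function on $X$ with
$0\leq\lambda\leq A$, and let $Y$ be a smooth section of $\C\oplus T_X$
over $X$. Then
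$$
\int_X\lambda|Y|^2e^{-\xi}\leq\frac12\int_X|\dbar Y|^2e^{-\xi}
+C\Big(\int_X\lambda e^{-\xi}\Big)
\int_X\big(|Y|^2e^{-\psi}+|\dbar Y|^2e^{-\xi}\big),
$$
where $C$ depends only on $A$, $\omega$ and $\psi$.
\end{lma}

\begin{proof}
Fix a finite atlas. For small $r$ we can find finitely many coordinate
balls $B$ of radius $2r$, with overlap bounded independently of $r$, such
that the concentric balls $B/2$ cover $X$. H\"ormander's theorem
\cite{H} says that on a ball, for a smooth weight $\chi$ with
$i\ddbar\chi\geq r^{-2}i\ddbar|z|^2$, every $\dbar$-closed $(0,1)$-form
$g$ can be written $\dbar u$ with
$\int|u|^2e^{-\chi}\leq r^2\int|g|^2e^{-\chi}$. We use it for each
component of $\dbar Y$, with $\chi=\xi+(A'+r^{-2})|z-z_B|^2$. Here $z_B$
is the centre of $B$, and $A'$ depends only on $A$, $\omega$ and the
atlas. Since $\chi-\xi$ is bounded on $B$ independently of $r$, we get
$Y=u+v$ on $B$, where $v$ is holomorphic and
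$$
\int_B|u|^2e^{-\xi}\leq C_0r^2\int_B|\dbar Y|^2e^{-\xi},
$$
with $C_0$ independent of $r$. By the mean value inequality and the bound
$e^{-\psi}\leq e^Ae^{-\xi}$,
$$
\sup_{B/2}|v|^2\leq C_r\int_B|v|^2e^{-\psi}
\leq C_r'\int_X\big(|Y|^2e^{-\psi}+|\dbar Y|^2e^{-\xi}\big).
$$
Now integrate $\lambda|Y|^2\leq2A|u|^2+2\lambda|v|^2$ against $e^{-\xi}$
over $B/2$, sum over the balls, and fix $r$ sufficiently small.
\end{proof}

Let $\|\cdot\|$ and $\|\cdot\|_\nu$ be the $L^2$-norms on $M_\nu$ with
respect to $e^{-\psi}ds$ and $\mu_\nu$. From now on all constants are
independent of $\nu$. Since $\phi^\nu\leq\phi^1$, we have
$\|\cdot\|\leq C\|\cdot\|_\nu$. Let $N$ be the space of functions
$cs+g(x)$, where $c\in\C$ and $g$ is a smooth function on $X$ with
holomorphic gradient.

\begin{lma}\label{near}
The space $N$ is finite dimensional. For every smooth $f$ on $M_\nu$
there is $h\in N$ with $\|\nabla f-\nabla h\|\leq C\|\dbar\nabla f\|$.
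\end{lma}

\begin{proof}
Put $Y=\nabla f$. The average of $Y$ over $s\in[a_\nu,b_\nu]$ has the
form $Y'=w\,\partial_0+\nabla q$, where $w$ and $q$ are functions on $X$.
The Poincar\'e inequality in $s$ gives
$\|Y-Y'\|\leq C\|\dot Y\|\leq C\|\dbar Y\|$, and clearly
$\|\dbar Y'\|\leq\|\dbar Y\|$. On the compact manifold $X$ the operators
$\dbar$ and $\dbar\nabla$, acting on functions, have injective symbols.
So their kernels are finite dimensional, and there are $c$ and $g$ in the
respective kernels with $\|w-c\|\leq C\|\dbar w\|$ and
$\|\nabla q-\nabla g\|\leq C\|\dbar\nabla q\|$. Take $h=cs+g$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Lemma \ref{local} applies to $\xi=\phi^\nu_s$ with $A$ independent of
$\nu$ and $s$. We first take $\lambda=1$ and integrate over $s$. Since
$\int_Xe^{-\phi^\nu_s}\leq1$, every smooth field $Y$ on $M_\nu$ satisfies
$$
\|Y\|_\nu\leq C\big(\|Y\|+\|\dbar Y\|_\nu\big).
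$$
By Lemma \ref{near} there is therefore $h\in N$ such that the holomorphic
field $Z=\nabla h$ satisfies
$\|W_\nu-Z\|_\nu\leq C\|\dbar W_\nu\|_\nu$. By \eqref{weak}, the scalar
product $\langle W_\nu,Z\rangle_\nu$ is the difference of the integrals
of $\bar h$ against two probability measures. So it is bounded by the
oscillation of $h$, which is at most $C\|Z\|\leq C\|Z\|_\nu$ because $N$
is finite dimensional. Hence
$\|Z\|_\nu^2\leq(C+\|W_\nu-Z\|_\nu)\|Z\|_\nu$, and we get the following
substitute for \eqref{energy}:
\be\label{energy2}
\|W_\nu\|_\nu\leq C\big(1+\|\dbar W_\nu\|_\nu\big).
\ee

Next we claim that
$$
\sigma_\nu:=\sup_{a'\leq s\leq b'}\int_X\lambda_\nu(\cdot,s)\,e^{-\phi_s}
$$
tends to zero. For almost every $x$ the function $s\mapsto\phi_s(x)$ is
finite and convex, hence continuous. Since the volume forms $e^{-\phi_s}$
all have mass one, Scheff\'e's lemma shows that they depend continuously
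on $s$ in $L^1$. The integrals in the definition of $\sigma_\nu$ are thus
continuous in $s$. They decrease to zero for each $s$, so the claim
follows from Dini's theorem.

We now take $\lambda=\lambda_\nu(\cdot,s)$ in Lemma \ref{local}, and
insert the result in \eqref{basic}. Using \eqref{energy2} and
$e^{-\phi^\nu}\leq e^{-\phi}$ we obtain
$$
\|\dbar W_\nu\|_\nu^2\leq o(1)+\tfrac12\|\dbar W_\nu\|_\nu^2
+C\sigma_\nu\big(1+\|\dbar W_\nu\|_\nu^2\big).
$$
Hence $\|\dbar W_\nu\|_\nu\to0$, and with \eqref{energy2} this proves
\eqref{goal}.

As in section 4.1, a subsequence of $W_\nu$ converges weakly to a
holomorphic field $W$ independent of $t$. For fixed $k$ the measure
$\mu_k$ is smooth, so \eqref{limit} holds with $\mu_k$ in place of both
$\mu_\nu$ and $\mu$. For $\nu\geq k$ we have $\mu_k\leq\mu_\nu\leq\mu$,
and the Cauchy inequality on $X\times[a,b]$ gives
$$
\Big|\int W_\nu(h)\,(d\mu_\nu-d\mu_k)\Big|
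\leq C_h\|W_\nu\|_\nu\Big(\int(d\mu-d\mu_k)\Big)^{1/2}.
$$
The right hand side tends to zero as $k\to\infty$, uniformly in $\nu$.
Since $W$ is bounded, \eqref{limit} follows. The rest of section 4
applies without change. \qed

\section{A concluding remark on the choice of gradient}

Formula \eqref{bochner} holds for every $(1,0)$-field $W$ of divergence
zero, and it shows why the Neumann problem shortens the proof. If $W$ is
constructed fibre by fibre, its component $W^0$ depends only on $s$. Then
$W^0_{\bar j}=0$ for $j\geq1$. The time derivative $W^j_{\bar0}$ enters
\eqref{bochner} only through its product with $\overline{W^0_{\bar j}}$,
so it drops out and has to be recovered by a separate argument. For a
gradient on the total space these two factors are conjugate to each other
in normal coordinates, and their product is $|\dot W^j|^2$. We require
$W^0$ to be constant along $X$ only at the two ends, which is all that is
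needed to compute the boundary term. Its constancy in the interior comes
out in the limit.

\end{document}
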